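\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\tran}{\mathsf T}
\newcommand{\ones}{\vec 1}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\bk}{\bar\kappa}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Tight Bounds for Solving Linear Systems in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andoni, Krauthgamer and Pogrow [ITCS 2019] asked how quickly one can
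approximate a single coordinate of a solution $x^*$ of $Sx=b$ within additive
error $\eps\norm{x^*}_\infty$. For symmetric diagonally dominant (SDD) matrices
they gave an algorithm that is cubic in the condition number $\kappa$, and a
quadratic lower bound. For sparse, well-conditioned positive semidefinite (PSD)
matrices they proved a lower bound of $n^{c}$ for a small constant $c>0$.

We obtain tight bounds for both classes. Every SDD system with polynomially
bounded parameters can be solved with $O(\eps^{-2}\kappa^2\log^2 n)$ random-walk
steps and probes into $b$. We show that this number of probes is optimal up to a
constant factor, already for Laplacians of regular unweighted graphs.

For PSD matrices, we prove that $n/\log^{O(1)} n$ queries to $S$ are needed even
when the sparsity, the condition number and $\eps$ are all constants. Thus
solving for one coordinate is essentially as costly as solving for all of them.
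If the matrix has sparsity $d$ and is known in advance, the number of probes into
$b$ is $\tilde\Theta(n^{\max\{\alpha,0\}})$, where
$\alpha=1-2\log_{d-2}\frac{\sqrt\kappa+1}{\sqrt\kappa-1}$.
\end{abstract}

\section{Introduction}

A linear system $Sx=b$ in $n$ variables can be solved approximately in
near-linear time if $S$ is symmetric diagonally dominant (SDD)~\cite{ST04}, and
also if $S$ is a sparse positive semidefinite (PSD) matrix of bounded condition
number.\footnote{A symmetric $S$ is SDD if $S_{ii}\ge\sum_{j\ne i}|S_{ij}|$ for
every $i$. Graph Laplacians are SDD, and SDD matrices are PSD.}
One cannot do better when the whole solution has to be written down. If only one
coordinate is wanted, however, an algorithm need not even read its input.

Andoni, Krauthgamer and Pogrow~\cite{AKP19} showed that the two classes behave
differently for this local task. Well-conditioned SDD systems admit a
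polylogarithmic-time solver, whereas some well-conditioned PSD systems require
polynomial time. Their bounds leave a gap on each side. For SDD matrices the
running time is cubic in the condition number, and the lower bound is quadratic.
The quadratic bound was attained only after preprocessing the matrix~\cite{AKP19},
or under sign restrictions on both $S$ and $b$~\cite{KWY26}. For PSD matrices of
sparsity $d$ the lower bound is $n^{\Omega(1/d^2)}$, which leaves room for a
solver that runs in time, say, $\sqrt n$.

We close both gaps, the first up to a constant factor and the second up to a
polylogarithmic factor.

\paragraph{Problem Formulation.}
We use the formulation of~\cite{AKP19}. The input is a PSD matrix
$S\in\R^{n\times n}$, a vector $b$ in its range, an index $u\in[n]$ and
$\eps\in(0,1)$. We may assume that $D=\diag(S_{11},\ldots,S_{nn})$ is positive,
because zero rows can be dropped. Put
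\[
  \tilde S=D^{-1/2}SD^{-1/2},\qquad x^*=D^{-1/2}\tilde S^+D^{-1/2}b ,
\]
where $+$ denotes the pseudo-inverse. Then $Sx^*=b$. We have $x^*=S^{-1}b$ if $S$
is invertible, and $x^*=S^+b$ if $S$ is the Laplacian of a regular graph. A
\emph{solver} is a randomized algorithm whose output $\hat x_u$ satisfies
\begin{equation}\label{eq:goal}
  \Pr\big[\,|\hat x_u-x^*_u|\le\eps\norm{x^*}_\infty\big]\ge1-\delta .
\end{equation}
Unless stated otherwise, $\delta=1/4$. A \emph{probe} reads one entry of $b$.

\paragraph{Basic Notation.}
The \emph{sparsity} of a matrix is the largest number of non-zeros in a row or
column. The \emph{condition number} $\kappa(S)$ is the largest eigenvalue of $S$
divided by the smallest non-zero one. We write $d_{\max}$ and $d_{\min}$ for the
extreme diagonal entries of $S$, $L_G$ for the Laplacian of a graph $G$,
$\norm{\cdot}$ for the Euclidean and spectral norms, and $J$ for an all-ones
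matrix. For $\kappa>1$ let
\[
  \rho=\rho(\kappa)=\frac{\sqrt\kappa+1}{\sqrt\kappa-1},
  \qquad\text{so that}\qquad \Big(\frac{\rho+1}{\rho-1}\Big)^2=\kappa .
\]

\subsection{Our Results}

We give one algorithm for SDD systems and a lower bound that matches it. We then
treat PSD systems in two models, depending on whether reading the matrix is
charged for.

\paragraph{Algorithm for SDD matrices.}
Let $f$ be the time for one step of the random walk on the weighted graph of $S$.
It is $O(d)$ for sparsity $d$, and $O(1)$ if random neighbors can be sampled
directly.

\begin{thm}[SDD Solver, see Section~\ref{sec:sdd}]\label{thm:sdd}
There is a randomized algorithm whose input is
\begin{itemize}\itemsep=0pt
\item an SDD matrix $S$, a vector $b$ in its range and an index $u$,
\item parameters $\eps\in(0,1)$ and $\delta\in(0,1/2)$, and
\item bounds $\bk\ge\kappa(\tilde S)$ and
      $B\ge\max\{1,\norm{b}_0\, d_{\max}/d_{\min}\}$,
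\end{itemize}
and whose output satisfies~\eqref{eq:goal}. It makes
$O(\eps^{-2}s^2\log\frac1\delta)$ probes and runs in time
$O(f\eps^{-2}s^2\log\frac1\delta)$, where $s=O(\bk\log(2\bk B/\eps))$.
\end{thm}

With the same $s$, the running time in~\cite{AKP19} is $O(f\eps^{-2}s^3\log s)$
for $\delta=1/s$. Kwok, Wei and Yang~\cite{KWY26} obtain $O(f\eps^{-2}s^3)$ for
$\delta=1/4$. Theorem~\ref{thm:sdd} saves a factor of $s$ over both, with no
preprocessing and no condition on signs.

\paragraph{Dependence on All Parameters.}
For a regular graph and $\bk/\eps\le n^{O(1)}$, the algorithm makes
$O(\eps^{-2}\bk^2\log^2n\log\frac1\delta)$ probes. Every factor in this bound is
necessary.

\begin{thm}[Lower Bound for Laplacian Systems, see Section~\ref{sec:lap}]
\label{thm:lap}
Fix $\gamma\in(0,1/2)$. Let $n$ be large enough, and let $k\ge1$ and
$\eps\in(0,1/4]$ satisfy $k/\eps\le n^{1/2-\gamma}$. There are a connected regular
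unweighted graph $G$, with between $n/2$ and $n$ vertices and $\kappa(L_G)=O(k)$,
and a vertex $u$, such that for every $\delta\in[1/n,1/4]$, every solver for $L_G$
and $u$ makes
\[
  \Omega\big(\eps^{-2}k^2\log^2n\log\tfrac1\delta\big)
\]
probes in the worst case. The degree of $G$ can be made $O(1)$ at the price of
dividing this bound by $(\log\log n)^2$. The hidden constants depend only on
$\gamma$.
\end{thm}

The earlier bound~\cite{AKP19} is $\Omega(k^2/\log^3n)$, for the single accuracy
$\eps=\Theta(1/\log n)$.

\paragraph{Lower Bound for PSD matrices.}
Our next result rules out time $n^{1-\Omega(1)}$ for PSD systems.

\begin{thm}[Lower Bound for PSD Systems, see Section~\ref{sec:psd}]\label{thm:psd}
For every $\kappa>1$ there is a constant $d$ such that the following holds for
every fixed $\eps<1$ and all large $n$. There are a vector $b$, an index $u$, and a
family of positive definite $n\times n$ matrices of sparsity at most $d$ and
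condition number at most $\kappa$, on which every solver reads
$\Omega(n/\log^{31}n)$ rows of the matrix in the worst case. For $\kappa=20000$ one
can take $d=5$.
\end{thm}

Standard iterative methods compute all of $x^*$ to this accuracy in time
$O(n\log n)$, so the complexity is $\tilde\Theta(n)$. We did not optimize the
constants.

\paragraph{PSD matrices with Preprocessing.}
The PSD lower bound of~\cite{AKP19} holds even if $S$ is known and only probes are
counted. In that model the complexity turns out to be sublinear, and we find its
exponent.

\begin{thm}[Probe Complexity of PSD Systems, see Section~\ref{sec:probe}]
\label{thm:probe}
Fix $d\ge4$, $\kappa>1$ and $\eps\in(0,1)$, and let
$\alpha=1-\frac{2\ln\rho}{\ln(d-2)}$. Consider known positive definite $n\times n$
matrices of sparsity at most $d$ and condition number at most $\kappa$.
\begin{itemize}\itemsep=0pt
\item If $\alpha>0$, then $O(n^\alpha)$ probes always suffice, and for every large
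$n$ some matrix and index require $\Omega(n^\alpha/\log n)$ probes.
\item If $\alpha=0$ then $O(\log^2n)$ probes suffice, and if $\alpha<0$ then $O(1)$
probes suffice.
\end{itemize}
\end{thm}

For $\kappa=3$, the value used in~\cite{AKP19}, we get
$\alpha\approx1-2.634/\ln(d-2)$. This is positive exactly for $d\ge16$. It tends to
$1$ as $d$ grows, whereas the earlier exponent $\Omega(1/d^2)$ tends to $0$.

\subsection{Technical Outline}

\paragraph{Algorithm.}
As in~\cite{AKP19}, we write the system as $(I-P)x=g$ for a signed random-walk
matrix $P$, and add up the values of $g$ along walks of length $s$. Bounding the
$s$ summands separately gives standard deviation $O(s\norm{x}_\infty)$ per walk,
and hence a cubic running time. But $g=x-Px$, so the sum telescopes. Apart from
two boundary terms it is a martingale with increments $O(\norm{x}_\infty)$, and its
standard deviation is only $O(\sqrt s\norm{x}_\infty)$. The estimator is thus the
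old one, and what is new is that $s$ times fewer walks suffice.

\paragraph{Lower Bound: Near-Linear Time for PSD Matrices.}
We encode a circuit of sparse orthogonal layers in a linear system, so that
$x^*_u$ is the output of the circuit. Keeping the condition number constant damps
the signal by a factor $\rho$ per layer. Summing $N$ aligned coordinates into one
gains a factor $\sqrt N$, and this pays for a depth of order $\sqrt\kappa\log N$.

The natural candidate for the circuit is $k$-fold Forrelation~\cite{AA15}, whose
query complexity is $\tilde\Omega(N^{1-1/k})$~\cite{BS21}. However, each fold costs
depth $\log N$, so only a constant number of folds fit. We instead use Hadamard
gates of polylogarithmic size $\Delta$, connected by expanders, with an unknown
sign on every wire. Now $T=\Theta(\log N/\log\log N)$ layers of gates fit. Gaussian
integration by parts expresses the advantage of a decision tree as a sum over the
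paths through the circuit, each of weight at most $\Delta^{-T/2}$. We bound this
sum by roughly the \emph{square root} of the number of paths that the tree reads
completely. By expansion, that number is roughly $N\Delta^{T/2}$ at most, so the
advantage vanishes.

\paragraph{Lower Bound: Laplacian Systems.}
In an expander whose edges are subdivided into paths of length about $\sqrt k$,
there is a vector $z$ of height $\Theta(k\log n)$ with $Lz\in\{0,\pm1\}^n$. We hide
a small multiple of $Lz$ in the biases of random signs. Taking a tensor product
with a second expander keeps the effect of the noise on $x^*$ bounded, and makes
it negligible at $u$.

\paragraph{Probe Complexity of PSD Systems.}
Up to a logarithmic factor, the number of probes for the hardest coordinate is the
square of the largest $\ell_1$-norm of a row of $S^{-1}$. Chebyshev approximation
bounds this norm from above, and a complete tree attains the bound.

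\subsection{Related Work}

\paragraph{Local Solvers.}
Estimating an inverse by random walks goes back to von Neumann and
Ulam~\cite{FL50}. Kwok, Wei and Yang~\cite{KWY26} extend~\cite{AKP19} to asymmetric
diagonally dominant matrices. They also prove, by a variance analysis, an
$O(f\eps^{-2}s^2)$ bound for the case where $b\ge0$ and all off-diagonal entries are
non-positive. This is the closest result to Theorem~\ref{thm:sdd}. It does not
cover Laplacian systems, where a non-zero $b$ has entries of both signs. Feng, Li
and Peng~\cite{FLP25} give solvers whose bounds for the guarantee~\eqref{eq:goal}
are cubic in other measures of conditioning. Faster algorithms are known for
special systems such as PageRank, see e.g.~\cite{CWY26}. The martingale
decomposition that we use is a classical tool for additive functionals of Markov
chains, see e.g.~\cite{GO02}. A similar total-variance argument saves a factor of
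the horizon in reinforcement learning~\cite{AMK13}.

\paragraph{Lower Bounds from Circuits.}
Circuits were encoded in linear systems by Harrow, Hassidim and
Lloyd~\cite{HHL09}. Montanaro and Shao~\cite{MS24} reduce Forrelation to estimating
entries of matrix functions. Gr\o nlund and Larsen~\cite{GL24} use it to prove an
$\Omega(n^{1-1/k})$ bound, for each constant $k$, on $\ell_2$-sampling from the
solution of a system with condition number $O(\log n)$. Theorem~\ref{thm:psd}
concerns a different error guarantee and constant condition number.

Our planted distribution and the use of Gaussian integration by parts are adapted
from Bansal and Sinha~\cite{BS21}, who build on~\cite{RT19,Tal20}. The Fourier
bounds for decision trees in~\cite{Tal20,SSW21} sum over all sets of a given size,
which is too lossy here. Lemma~\ref{lem:tree} is a bound for a prescribed family of
sets. Its proof follows the induction over a family of martingales of Girish, Tal
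and Wu~\cite{GTW21}, which is in the spirit of Kim and Vu~\cite{KV00}.

\paragraph{Other Tools.}
The reduction from a biased coin in Sections~\ref{sec:lap} and~\ref{sec:probe}
follows~\cite{AKP19}. Shifted adjacency matrices of tree-like graphs appear
in~\cite{AKP19,GL24}. The decay estimate in Section~\ref{sec:probe} is the argument
of Demko, Moss and Smith~\cite{DMS84}.

\subsection{Future Work}
The cubic algorithms of~\cite{AKP19,KWY26} achieve the error
$\eps\norm{D^{-1}b}_\infty$, which can be much smaller than
$\eps\norm{x^*}_\infty$. We do not improve the running time for that guarantee. It
also remains open whether the factor $(\log\log n)^2$ for bounded degree in
Theorem~\ref{thm:lap} can be removed, and whether Theorem~\ref{thm:psd} holds with
$\Omega(n)$.

\section{An SDD Solver}\label{sec:sdd}

In this section we prove Theorem~\ref{thm:sdd}. Let
\[
  P=I-\tfrac12D^{-1}S,\qquad g=\tfrac12D^{-1}b ,
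\]
so that $Sx=b$ is equivalent to $g=x-Px$. Diagonal dominance gives
$\sum_w|P_{vw}|\le1$ for every $v$.

The \emph{signed walk} $(v_t,\omega_t)_{t\ge0}$ starts at $(v_0,\omega_0)=(u,1)$.
From $(v,\omega)$ it moves to $(w,\omega\sgn P_{vw})$ with probability $|P_{vw}|$,
and to $(v,0)$ with the remaining probability. Hence for every $y\in\R^n$,
\begin{equation}\label{eq:step}
  \E\big[\omega_{t+1}y(v_{t+1})\mid\text{first $t$ steps}\big]=\omega_t\,(Py)(v_t).
\end{equation}

\begin{algorithm}[H]
\caption{$\hat x_u=\mathrm{SolveSDD}(S,b,u,\eps,\delta,\bk,B)$}\label{alg}
\begin{enumerate}\itemsep=0pt
\item Set $s=\lceil2\bk\ln(6\bk\sqrt B/\eps)\rceil$ and
      $\ell=\lceil18s\eps^{-2}\ln(4/\delta)\rceil$.
\item Run $\ell$ independent signed walks of length $s$. For each one compute
      $Y=\sum_{t=0}^{s-1}\omega_t\,g(v_t)$.
\item Return the average of the $\ell$ values of $Y$.
\end{enumerate}
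\end{algorithm}

\begin{claim}\label{cl:tail}
$|(P^sx^*)_u|\le\frac\eps3\norm{x^*}_\infty$.
\end{claim}
\begin{proof}
Both $S$ and $2D-S$ are SDD, so the eigenvalues of $\tilde S$ lie in $[0,2]$. Their
average is $1$, so the largest is at least $1$ and every non-zero one is at least
$1/\bk$. We have $P=D^{-1/2}(I-\tilde S/2)D^{1/2}$, and
$D^{1/2}x^*=\tilde S^+D^{-1/2}b$ lies in the range of $\tilde S$. Therefore
\[
  |(P^sx^*)_u|\le d_{\min}^{-1/2}\Big(1-\frac1{2\bk}\Big)^s\,\bk\,\norm{D^{-1/2}b}
  \le \exp\Big(-\frac{s}{2\bk}\Big)\,\bk\sqrt B\,\norm{D^{-1}b}_\infty .
\]
Diagonal dominance gives
$\norm{D^{-1}b}_\infty=\norm{D^{-1}Sx^*}_\infty\le2\norm{x^*}_\infty$, and the claim
follows from the choice of $s$.
\end{proof}

\begin{claim}\label{cl:conc}
Let $x$ be any solution of $Sx=b$. With probability at least $1-\delta$,
\[
  \big|\hat x_u-x_u+(P^sx)_u\big|\le\tfrac{2\eps}3\norm{x}_\infty .
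\]
\end{claim}
\begin{proof}
Substituting $g=x-Px$ and shifting the index of summation, each walk satisfies
\begin{equation}\label{eq:tele}
  Y=x_u-\omega_sx(v_s)
   +\sum_{t=0}^{s-1}\Big(\omega_{t+1}x(v_{t+1})-\omega_t(Px)(v_t)\Big).
\end{equation}
Given the past, each term of the sum has mean zero by~\eqref{eq:step}, and lies in
an interval of length $2\norm{x}_\infty$. Listing the $\ell$ walks one after
another, we obtain a martingale with $\ell s$ such increments. By the
Azuma--Hoeffding inequality, its final value exceeds $\ell\eps\norm{x}_\infty/3$ in
absolute value with probability at most $2\exp(-\ell\eps^2/(18s))\le\delta/2$.

The terms $\omega_sx(v_s)$ of the different walks are independent and bounded by
$\norm{x}_\infty$, and by~\eqref{eq:step} their mean is $(P^sx)_u$. By Hoeffding's
inequality, their average deviates from this mean by more than
$\eps\norm{x}_\infty/3$ with probability at most
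$2\exp(-\ell\eps^2/18)\le\delta/2$. Now average~\eqref{eq:tele} over the walks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdd}]
Claim~\ref{cl:conc} with $x=x^*$ and Claim~\ref{cl:tail} give~\eqref{eq:goal}.
Algorithm~\ref{alg} performs $\ell s=O(\eps^{-2}s^2\log\frac1\delta)$ steps, with
one probe per step.
\end{proof}

\paragraph{Remark.}
Claim~\ref{cl:conc} holds for every $s$ and does not use the symmetry of $S$. It
therefore also applies to the truncated series for row diagonally dominant
matrices in~\cite{KWY26}.

\section{Lower Bound for PSD Matrices}\label{sec:psd}

In this section we prove Theorem~\ref{thm:psd}. Let $r\ge\rho^{48}$ be a power of
two; for $\kappa=20000$ we can take $r=2$. Let $N=r^h$ be large, and set
\[
  \Lambda=200\ln N,\qquad
  \Delta=r^m\text{ for the least $m$ with }r^m\ge\Lambda^{20},\qquad
  T=\lceil5h/m\rceil .
\]
Then $\Delta=\Theta(\log^{20}N)$, $N^5\le\Delta^T\le N^5\Delta$ and $T=o(\log N)$.

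\paragraph{The circuit.}
There are disjoint sets of \emph{wires} $E_0,\ldots,E_T$, each of size $N$, and $T$
layers of $N/\Delta$ \emph{gates}. Each gate of layer $t$ has $\Delta$ left wires in
$E_{t-1}$ and $\Delta$ right wires in $E_t$, and the gates of the layer partition
both sets. For $0<t<T$, the set $E_t$ is thus a $\Delta$-regular bipartite
multigraph between layers $t$ and $t+1$. We choose it so that its biadjacency
matrix has second singular value at most $2\sqrt\Delta$. Such multigraphs exist
for all sizes and degrees~\cite{MSS18}.

Let $H$ be the $\Delta\times\Delta$ Walsh--Hadamard matrix, which is symmetric and
orthogonal with entries $\pm\Delta^{-1/2}$. Let $H_t\in\R^{E_{t-1}\times E_t}$
consist of one copy of $H$ for each gate of layer $t$. As $H$ is the $m$-th tensor
power of an $r\times r$ orthogonal matrix, $H_t$ is a product of $m$ orthogonal
matrices of sparsity $r$, each acting within the gates. The unknown input is a sign
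$\xi_e\in\{\pm1\}$ for every wire $e$. Write $\Xi_t=\diag(\xi|_{E_t})$.

\paragraph{The distribution.}
Let $\phi(x)=\frac12\sin x$, and pick a uniform $\sigma\in\{\pm1\}$. Every gate
independently draws a standard Gaussian vector $X\in\R^\Delta$ and sets $Y=HX$. Its
left wires $e$ receive the coordinates of $X$, denoted $X_e$, and its right wires
receive those of $Y$, denoted $Y_e$. Put
\[
  \nu_e=\begin{cases}\phi(X_e)&e\notin E_T,\\ 1&e\in E_T,\end{cases}
  \qquad
  \nu'_e=\begin{cases}\phi(Y_e)&e\notin E_0,\\ \sigma&e\in E_0.\end{cases}
\]
Given these values, draw independent signs $a_e$ and $a'_e$ with means $\nu_e$ and
$\nu'_e$, and set $\xi_e=a_ea'_e$. Given $\sigma$ and the Gaussians, the $\xi_e$ are
thus independent with means $\mu_e=\nu_e\nu'_e\in[-\frac12,\frac12]$.

\paragraph{The linear system.}
For $1\le j\le h$, let $U_j:\R^{r^j}\to\R^{r^{j-1}}$ sum each group of $r$
consecutive coordinates and divide by $\sqrt r$. Let $U_{h+1},\ldots,U_R$ be the
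factors of
\[
  U_{h+1}\cdots U_R=\Xi_0H_1\Xi_1\cdots H_T\Xi_T ,
\]
where each $H_t$ is split into its $m$ sparse factors. Thus
$R=h+Tm+T+1=(6+o(1))h$, and
\begin{equation}\label{eq:damp}
  \rho^R\le r^{R/48}=N^{1/8+o(1)} .
\end{equation}
Let $U$ be the matrix with blocks indexed by $0,\ldots,R$, whose block $(j-1,j)$ is
$U_j$ and whose other blocks are zero. Define
\[
  C=I-\rho^{-1}U,\qquad S=C^\tran C .
\]
Let $b$ equal $\ones$ on block $R$ and zero elsewhere. Let $u$ be the only
coordinate of block $0$.

The theorem follows from three propositions. The first describes the system, the
second shows that $x^*_u$ reveals $\sigma$, and the third shows that few queries do
not.

\begin{prop}\label{pr:matrix}
The matrix $S$ has sparsity at most $2r+1$ and eigenvalues in
$[(1-\rho^{-1})^2,(1+\rho^{-1})^2]$, so $\kappa(S)\le\kappa$. Each row depends on at
most one sign $\xi_e$. Block $j$ of $x^*$ is $\rho^{j-R}v^{(j)}$, where
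$v^{(j)}=U_{j+1}\cdots U_R\ones$.
\end{prop}
\begin{proof}
The eigenvalue bound holds because $\norm{U}\le1$. A row of $S$ in block $j$
consists of a row of $-\rho^{-1}U_{j+1}$, a column of $-\rho^{-1}U_j$ and a row of
$I+\rho^{-2}U_j^\tran U_j$, with undefined terms omitted. These have at most
$r,1,r$ non-zeros for $j\le h$, and at most $r,r,1$ for $j>h$. At most one of $U_j$
and $U_{j+1}$ is a sign matrix, and only one of its entries appears in the row.
Finally $C^\tran b=b$, so $Cx^*=b$, and back-substitution gives $x^*$.
\end{proof}

\begin{prop}[Proved in Section~\ref{sec:signal}]\label{pr:signal}
With probability $1-o(1)$, we have $\sigma x^*_u\ge(1-o(1))\norm{x^*}_\infty$.
\end{prop}

\begin{prop}[Proved in Section~\ref{sec:hard}]\label{pr:hard}
Every $\pm1$-valued decision tree $F$ of depth at most $q=N/\Delta^{3/2}$ in the
signs $\xi$ satisfies $|\E[\sigma F(\xi)]|=o(1)$.
\end{prop}

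\begin{proof}[Proof of Theorem~\ref{thm:psd}]
Given $n$, take the largest $h$ with $(R+1)N\le n$, so that $N=\Omega(n/\log n)$.
Pad $S$ with an identity block and $b$ with zeros. This keeps the eigenvalues in
the range of Proposition~\ref{pr:matrix}. Suppose a solver reads at most $q$ rows.
By Proposition~\ref{pr:signal} and since $\eps<1$, the sign of its output is
$\sigma$ with probability at least $3/4-o(1)$. Fixing its random coins, we obtain a
decision tree $F$ of depth at most $q$ with $\E[\sigma F(\xi)]\ge1/2-o(1)$. This
contradicts Proposition~\ref{pr:hard}. Finally, $q=\Omega(n/\log^{31}n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:signal}}\label{sec:signal}

Define
\[
  M_t=\diag(a|_{E_{t-1}})\,H_t\,\diag(a'|_{E_t}),\qquad
  w_t=M_t\cdots M_T\ones,\qquad w_{T+1}=\ones .
\]
Then $v^{(h)}=\sigma w_1$. Each $M_t$ has one orthogonal block per gate, and the
blocks of all gates in all layers are independent. In particular
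$\norm{w_t}^2=N$.

Standard Gaussians $X,Y$ with correlation $\eta$ satisfy
$\E[\sin X\sin Y]=\frac12\E[\cos(X-Y)-\cos(X+Y)]=\sinh(\eta)/\mathrm e$. So entry
$(i,j)$ of a block has mean $H_{ij}\sinh(H_{ij})/(4\mathrm e)=c/\Delta$, where
$c=\sqrt\Delta\sinh(\Delta^{-1/2})/(4\mathrm e)\in[\frac1{11},1]$. Hence every
block of $\E M_t$ equals $cJ/\Delta$. Note that $c^T=N^{-o(1)}$.

Each coordinate in a block $j\le h$ of the system corresponds to a set
$A\subseteq E_0$ of size $N/r^j$, and the value of $v^{(j)}$ at that coordinate is
$\sigma|A|^{-1/2}\langle\ones_A,w_1\rangle$. There are at most $2N$ such sets.

\begin{lemma}\label{lem:flat}
With probability $1-o(1)$, we have $\norm{w_t}_\infty\le N^{1/8+o(1)}$ for all $t$,
and $|\langle\ones_A,w_1\rangle-c^T|A||\le N^{1/2+o(1)}$ for all these sets $A$.
\end{lemma}
\begin{proof}
The vector $a'|_{E_t}$ is uniform in $\{\pm1\}^{E_t}$, because each $Y$ is a
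standard Gaussian vector and $\phi$ is odd. It is also independent of $w_{t+1}$. By
Hoeffding's inequality, each entry of $w_t$ is at most
$\sqrt\Lambda\norm{w_{t+1}}_\infty$ in absolute value, except with probability
$2\exp(-\Lambda/2)=2N^{-100}$. A union bound gives
$\norm{w_t}_\infty\le\Lambda^{T/2}\le\Delta^{T/40}=N^{1/8+o(1)}$ for all $t$.

For the second bound, let $y_t=(\E M_1\cdots\E M_{t-1})^\tran\ones_A$, a fixed
vector with $\norm{y_t}_\infty\le1$. Telescoping,
\[
  \langle\ones_A,w_1\rangle-c^T|A|
  =\sum_{t=1}^T\big\langle y_t,(M_t-\E M_t)w_{t+1}\big\rangle .
\]
Given $w_{t+1}$, the quantity $\langle y_t,M_tw_{t+1}\rangle$ is a sum of
independent terms, one per gate. Each term is bounded by $\sqrt\Delta$ times the
norm of $w_{t+1}$ on that gate, and the squares of these bounds sum to $\Delta N$.
By Hoeffding's inequality, the $t$-th summand above is at most
$\sqrt{\Lambda\Delta N}$ in absolute value, except with probability $2N^{-100}$. A
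union bound over $t$ and $A$ completes the proof.
\end{proof}

Assume the event of the lemma, and consider $\rho^Rx^*$, whose block $j$ is
$\rho^jv^{(j)}$. For $j>h$, the vector $v^{(j)}$ is obtained from some $w_t$ by an
orthogonal map that acts within the gates of one layer. So
$\norm{v^{(j)}}_\infty\le\sqrt\Delta\,N^{1/8+o(1)}$, and by~\eqref{eq:damp} these
blocks are bounded by $N^{1/4+o(1)}$.

For $j\le h$, a coordinate of $v^{(j)}$ differs from $\sigma c^T\sqrt{|A|}$ by at
most
\[
  \min\big\{|A|^{-1/2}N^{1/2+o(1)},\ |A|^{1/2}N^{1/8+o(1)}\big\}\le N^{5/16+o(1)},
\]
where we bounded the minimum by the geometric mean. The corresponding coordinate
of $\rho^Rx^*$ is therefore
\[
  \sigma c^T\sqrt N\,(\rho/\sqrt r)^j\pm N^{7/16+o(1)} .
\]
We have $\rho\le\sqrt r$ and $c^T\sqrt N=N^{1/2-o(1)}$, and $u$ is the coordinate
with $j=0$. The proposition follows.\qed

\subsection{Proof of Proposition~\ref{pr:hard}}\label{sec:hard}

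We identify a decision tree $F$ with its multilinear extension, so that $F(\mu)$ is
the expectation of $F$ on independent signs with means $\mu$. For a set $p$ of
variables, $\partial_p$ denotes differentiation once in each of them.

A \emph{path} is a sequence of wires $(e_0,\ldots,e_T)$ such that, for each $t$,
the wires $e_{t-1}$ and $e_t$ are a left and a right wire of one gate of layer $t$.
We view a path as a set of $T+1$ variables. The family $\cP$ of all paths has size
$N\Delta^T\le N^6\Delta$.

\begin{lemma}\label{lem:ibp}
Extend the definition of $\mu=\mu^\sigma$ to all $\sigma\in[-1,1]$. There are
functions $c_p$ of the Gaussians, with $|c_p|\le1$, such that
\[
  \E[\sigma F(\xi)]=\frac{\Delta^{-T/2}}2\int_{-1}^1
     \E\Big[\sum_{p\in\cP}c_p\,(\partial_pF)(\mu^\sigma)\Big]\,d\sigma .
\]
\end{lemma}
\begin{proof}
By the fundamental theorem of calculus,
\[
  \E[\sigma F(\xi)]=\tfrac12\E\big[F(\mu^{1})-F(\mu^{-1})\big]
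  =\frac12\int_{-1}^1\sum_{e_0\in E_0}
    \E\big[\nu_{e_0}\,(\partial_{e_0}F)(\mu^\sigma)\big]\,d\sigma .
\]
Let $\psi(x)=\exp(x^2/2)\int_x^\infty\phi(y)\exp(-y^2/2)\,dy$. This function is even
because $\phi$ is odd, and for $x\ge0$ we have
$|\psi(x)|\le\frac12\int_0^\infty\exp(-y^2/2)\,dy<1$. Integration by parts gives
$\E[\phi(X)G(X)]=\E[\psi(X)G'(X)]$ for a standard Gaussian $X$ and every smooth $G$
with $G$ and $G'$ bounded.

Fix $\sigma$ and an initial part $p=(e_0,\ldots,e_{t-1})$ of a path, with $t\le T$.
Let $W$ be a bounded function of the Gaussians in the layers before $t$. By
multilinearity, $\partial_pF$ does not depend on the variable $e_{t-1}$. So
$(\partial_pF)(\mu)$ depends on $X_{e_{t-1}}$ only through the values
$\mu_{e_t}=\nu_{e_t}\phi(Y_{e_t})$, where $e_t$ ranges over the right wires of the
same gate. Also $\partial Y_{e_t}/\partial X_{e_{t-1}}=H_t(e_{t-1},e_t)$.
Integrating by parts in $X_{e_{t-1}}$ gives
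\[
  \E\big[W\nu_{e_{t-1}}(\partial_pF)(\mu)\big]
  =\sum_{e_t}H_t(e_{t-1},e_t)\,
   \E\big[W\psi(X_{e_{t-1}})\phi'(Y_{e_t})\cdot\nu_{e_t}
          (\partial_{(p,e_t)}F)(\mu)\big].
\]
The new weight $W\psi(X_{e_{t-1}})\phi'(Y_{e_t})$ depends only on layers up to $t$,
so we can apply this identity for $t=1,\ldots,T$ in turn. Each application
contributes a factor of absolute value at most $\Delta^{-1/2}$, and $\nu_{e_T}=1$.
\end{proof}

\begin{lemma}\label{lem:paths}
A set $Q$ of at most $q$ wires contains at most $\Delta N(3\sqrt\Delta)^T$ paths.
\end{lemma}
\begin{proof}
For $0<t<T$, let $\Gamma_t$ be the biadjacency matrix of the multigraph
$Q\cap E_t$. Its edges touch at most a $\Delta^{-1/2}$ fraction of the gates on
each side. The biadjacency matrix of all of $E_t$ is $\frac{\Delta}{N/\Delta}J$
plus a matrix of norm at most $2\sqrt\Delta$. Its restriction to the touched gates
therefore has norm at most $\sqrt\Delta+2\sqrt\Delta$, and it dominates $\Gamma_t$
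entrywise. So $\norm{\Gamma_t}\le3\sqrt\Delta$. Allowing $\Delta$ choices for each
of $e_0$ and $e_T$, the number of paths is at most
$\Delta^2\,\ones^\tran\Gamma_1\cdots\Gamma_{T-1}\ones
\le\Delta N(3\sqrt\Delta)^{T-1}$.
\end{proof}

The next lemma holds for any family of sets.

\begin{lemma}\label{lem:tree}
Let $\cP$ be a non-empty family of $k$-element sets of variables, and let
$\Lambda\ge8\ln(2\cdot4^k|\cP|^3)$. Let $F$ be a $\pm1$-valued decision tree such
that, on every input, the set of queried variables contains at most $K$ members of
$\cP$. Then for all $|c_p|\le1$ and all $\mu$ with $\norm{\mu}_\infty\le\frac12$,
\[
  \Big|\sum_{p\in\cP}c_p\,(\partial_pF)(\mu)\Big|\le\Lambda^{k/2}\sqrt K+1 .
\]
\end{lemma}
\begin{proof}
Run $F$ on independent signs $\xi_e$ with means $\mu_e$. We may assume that no
variable is queried twice. Let $Q_\tau$ be the set of the first $\tau$ queries, and
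let $Q$ be the final set. Put $\chi_e=(\xi_e-\mu_e)/(1-\mu_e^2)$ and
$\chi_p=\prod_{e\in p}\chi_e$. Then $\E\chi_e=0$, $\E[\xi_e\chi_e]=1$ and
$|\chi_e|\le2$. It follows that $(\partial_pF)(\mu)=\E[F(\xi)\chi_p]$. Given the
leaf reached, the unqueried $\chi_e$ are still independent with mean zero. Hence
\[
  \sum_{p}c_p\,(\partial_pF)(\mu)=\E[F(\xi)Z],
  \qquad\text{where}\quad Z=\sum_{p\subseteq Q}c_p\chi_p ,
\]
and it suffices to bound $\E|Z|$.

For a set $A$ of variables, let $K_{A,\tau}$ be the number of $p\in\cP$ with
$A\subseteq p$ and $p\setminus A\subseteq Q_\tau$. Let $Z_{A,\tau}$ be the sum of
$c_p\chi_{p\setminus A}$ over these $p$. If $|A|<k$, both start at $0$. Suppose that
query $\tau+1$ is $e$. If $e\in A$ then neither changes, and otherwise
\begin{equation}\label{eq:rec}
  Z_{A,\tau+1}=Z_{A,\tau}+\chi_e\,Z_{A\cup\{e\},\tau},\qquad
  K_{A,\tau+1}=K_{A,\tau}+K_{A\cup\{e\},\tau}.
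\end{equation}
In particular, $Z_{A,\tau}$ is a martingale in $\tau$. Call $(A,\tau)$ \emph{good}
if $Z_{A,\tau}^2\le\Lambda^{k-|A|}K_{A,\tau}$. This is automatic if $|A|=k$ or
$K_{A,\tau}=0$.

Fix a proper subset $A$ of a member of $\cP$ and an integer $1\le i\le|\cP|$. Stop
the martingale $Z_{A,\tau}$ just before the first query $e\notin A$ for which either
$(A\cup\{e\},\tau)$ is not good or $K_{A,\tau+1}>i$. Both conditions are determined
before $\xi_e$ is read. The increments of the stopped martingale are bounded by the
predictable quantities $2|Z_{A\cup\{e\},\tau}|$. By~\eqref{eq:rec}, the squares of
these bounds sum to at most $4\Lambda^{k-|A|-1}i$. By the maximal form of Azuma's
inequality, the square of the stopped martingale never exceeds
$\Lambda^{k-|A|}i$, except with probability $2\exp(-\Lambda/8)$. There are at most
$2^k|\cP|^2$ pairs $(A,i)$. So with probability at least $1-2^{-k}|\cP|^{-1}$, none
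of these exceptions occurs.

In that case every $(A,\tau)$ is good, by downward induction on $|A|$. Indeed, if
all pairs with larger sets are good, then the martingale for $A$ and
$i=K_{A,\tau}$ is not stopped before reaching time $\tau$. Taking $A=\emptyset$
gives $|Z|\le\Lambda^{k/2}\sqrt K$. In the remaining case $|Z|\le2^k|\cP|$, which
contributes at most $1$ to $\E|Z|$.
\end{proof}

We now apply Lemma~\ref{lem:tree} to the family of paths, with $k=T+1$ and
$K=\Delta N(3\sqrt\Delta)^T$, for each fixed value of $\sigma$ and of the Gaussians.
Its hypothesis holds because
$8\ln(2\cdot4^{T+1}|\cP|^3)\le(144+o(1))\ln N\le\Lambda$. By Lemma~\ref{lem:ibp},
\[
  |\E[\sigma F(\xi)]|
  \le\Big(\Lambda\Delta N\big(3\Lambda/\sqrt\Delta\big)^T\Big)^{1/2}+\Delta^{-T/2}.
\]
Since $3\Lambda\le\Delta^{1/4}$, we have
$(3\Lambda/\sqrt\Delta)^T\le\Delta^{-T/4}\le N^{-5/4}$. The right-hand side is
therefore $N^{-1/8+o(1)}$, which proves Proposition~\ref{pr:hard}.\qed

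\section{The SDD Solver is Optimal}\label{sec:lap}

In this section we prove Theorem~\ref{thm:lap}. We use two known facts. First, for
fixed $m\ge3$ and every large $M$ with $mM$ even, there is a simple $m$-regular
graph on $M$ vertices whose non-trivial adjacency eigenvalues have absolute value
at most $2\sqrt{m-1}+0.1$~\cite{Fri08}. The second is the standard bound for biased
coins.

\begin{lemma}\label{lem:coin}
Let $0<\theta\le1/2$ and $\delta\le1/3$. Consider independent random signs whose
means are $\sigma\theta$, $-\sigma\theta$ or $0$, in a known pattern. An algorithm
that finds $\sigma$ with probability at least $1-\delta$, for both
$\sigma\in\{\pm1\}$, reads $\Omega(\theta^{-2}\log\frac1\delta)$ of the signs in the
worst case.
\end{lemma}
\begin{proof}
Each new sign adds at most $\theta\ln\frac{1+\theta}{1-\theta}\le4\theta^2$ to the
Kullback--Leibler divergence between the two distributions of the transcript. By
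data processing, this divergence is at least
$(1-2\delta)\ln\frac{1-\delta}\delta$.
\end{proof}

\paragraph{The base graph.}
Let $G_0$ be a 3-regular expander on $n_0=\Theta(n^{\gamma/2})$ vertices, and fix a
vertex $o$ in it. Put $\ell=\lceil\sqrt k\rceil$ and
$h=\lfloor\frac14\log_2n_0\rfloor\ge\frac\gamma{10}\log_2n$. Obtain $G_1$ by
subdividing every edge with $2\ell$ new vertices and adding a loop at each new
vertex. Its adjacency matrix $A_1$ has entries in $\{0,1\}$ and row sums $3$. It has
$n_1=(3\ell+1)n_0$ vertices and Laplacian $L_1=3I-A_1$.

\begin{lemma}\label{lem:base}
The second eigenvalue of $L_1$ is $\Omega(1/\ell^2)$, and every column of $L_1^+$
has squared norm $O(\ell^2n_1)$.
\end{lemma}
\begin{proof}
Let $y\perp\ones$, let $\mathcal E=y^\tran L_1y$, and let $c$ be the average of $y$
over $V(G_0)$. For two vertices $i,j$ on the same subdivided edge, Cauchy--Schwarz
bounds $(y_i-y_j)^2$ by $2\ell+1$ times the contribution of that edge to
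$\mathcal E$. The expansion of $G_0$ then gives
$\sum_{v\in V(G_0)}(y_v-c)^2=O(\ell\mathcal E)$. Comparing each new vertex with an
endpoint of its edge,
\[
  \norm{y}^2\le\norm{y-c\ones}^2
  \le O(\ell)\sum_{v\in V(G_0)}(y_v-c)^2+O(\ell^2)\,\mathcal E=O(\ell^2\mathcal E).
\]
Now let $y$ be column $v$ of $L_1^+$, so that $\mathcal E=y_v$. Some entry of $y$ is
non-positive, and Cauchy--Schwarz along a path from $v$ to that entry gives
$y_v^2\le n_1\mathcal E$. Hence $\mathcal E\le n_1$ and $\norm{y}^2=O(\ell^2n_1)$.
\end{proof}

\begin{lemma}\label{lem:z}
There is a vector $z$ on $V(G_1)$ with $0\le z\le z_o=\ell^2h$ and with average
$\bar z=o(\ell^2h)$, such that $L_1z$ has entries in $\{0,\pm1\}$ and vanishes at
distance less than $h$ from $o$.
\end{lemma}
\begin{proof}
For $v\in V(G_0)$ let $z_v=\ell^2\min\{h,\max\{0,2h-\dist_{G_0}(o,v)\}\}$. If the
endpoints of an edge of $G_0$ have equal values, let $z$ be constant along it.
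Otherwise the values differ by $\ell^2$. Write the subdivided edge as
$p_0,\ldots,p_{2\ell+1}$, starting at the higher endpoint, and set
$z(p_i)-z(p_{i+1})=\min\{i,2\ell-i\}$ for $0\le i\le2\ell$. These differences sum to
$\ell^2$, and the first and last are zero. So $L_1z$ is $+1$ on
$p_1,\ldots,p_\ell$, is $-1$ on $p_{\ell+1},\ldots,p_{2\ell}$, and is zero off such
vertices. Both endpoints of such an edge are at distance at least $h$ from $o$.
Finally, $z$ is supported on $O(\ell\,2^{2h})=O(\ell\sqrt{n_0})=o(n_1)$ vertices.
\end{proof}

\paragraph{The graph.}
Let $M=\lfloor n/n_1\rfloor=\Omega(n^{3/4})$. Let $G_2$ be a simple $m$-regular
graph on $M$ vertices, with adjacency matrix $A_2$, such that
$\lambda:=\norm{A_2/m-J/M}\le2^{-20/\gamma}$. Let $t_0$ be the least positive
integer with $\lambda^{t_0}\sqrt{\ln n}\le1$. We use one of two choices.
\begin{itemize}\itemsep=0pt
\item $G_2$ is the complete graph. Then $\lambda=1/(M-1)$ and $t_0=1$.
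\item $G_2$ is an expander whose degree $m$ is a large even constant depending on
$\gamma$. Then $t_0=O(\log\log n)$.
\end{itemize}
Let $G$ have adjacency matrix $A_1\otimes A_2$, and let $u=(o,1)$. The graph $G$ is
simple and $3m$-regular, and $L_G=3m(I-P)$ for $P=(A_1/3)\otimes(A_2/m)$.

The projection $\Pi=I\otimes J/M$ commutes with $P$. On its range, $I-P$ acts as
$L_1/3$, and on its kernel $P$ has norm at most $\lambda$. By Lemma~\ref{lem:base},
$G$ is connected and $\kappa(L_G)=O(k)$. Moreover,
\begin{equation}\label{eq:split}
  (I-P)^+=3L_1^+\otimes J/M+\sum_{t\ge0}P^t(I-\Pi).
\end{equation}

\paragraph{The distribution.}
Fix $\sigma\in\{\pm1\}$ and let $\theta=10\eps t_0/(\ell^2h)=o(1)$. The vector
$(L_1z)\otimes\ones$ has equally many entries $+1$ and $-1$, and we pair them up.
For each pair draw an independent sign with mean $\sigma\theta$. Let $\beta$ equal
this sign at the $+1$ entry of the pair and its negation at the $-1$ entry, and let
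$\beta$ be zero elsewhere. Set $b=3m\beta$. Then $b\perp\ones$,
$x^*=(I-P)^+\beta$ and $\E\beta=\sigma\theta(L_1z)\otimes\ones$. A probe reveals at
most one of the signs.

\begin{lemma}\label{lem:lapsignal}
With probability at least $1-4n^{-3}$, we have
$\sigma x^*_u>\eps\norm{x^*}_\infty$.
\end{lemma}
\begin{proof}
For a fixed vector $y$, the quantity $\langle y,\beta\rangle$ is a combination of
the independent signs whose squared coefficients sum to at most $2\norm{y}^2$. By
Hoeffding's inequality,
\begin{equation}\label{eq:hoef}
  \Pr\Big[|\langle y,\beta-\E\beta\rangle|>4\norm{y}\sqrt{\ln n}\Big]\le2n^{-4}.
\end{equation}
We apply this to at most $2n$ vectors $y$ below. Write $x^*=x'+x''$ according to
the two terms of~\eqref{eq:split}.

We have $\E x'=3\sigma\theta(z-\bar z\ones)\otimes\ones$. By Lemma~\ref{lem:base},
each row of $3L_1^+\otimes J/M$ has squared norm
$O(\ell^2n_1/M)=O(k^2n^{\gamma-1})=O(\eps^2n^{-\gamma})$. So~\eqref{eq:hoef} gives
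$\norm{x'-\E x'}_\infty=o(\eps)$. By Lemma~\ref{lem:z} and the choice of $\theta$,
\[
  \sigma x'_u\ge(30-o(1))\eps t_0,\qquad \norm{x'}_\infty\le(30+o(1))\eps t_0 .
\]

Next consider $x''=\sum_tP^t(I-\Pi)\beta$. Every term has mean zero, and has
$\ell_\infty$-norm at most $2$. The operator $\sum_{t\ge t_0}P^t(I-\Pi)$ has norm at
most $2\lambda^{t_0}$, and hence so do its rows. So~\eqref{eq:hoef} gives
$\norm{x''}_\infty\le2t_0+8\le10t_0$. At $u$ the terms with $t<h$ vanish, because
$\beta$ is zero above the vertices of $G_1$ at distance less than $h$ from $o$.
Hence $|x''_u|\le2\lambda^h\sqrt n\le2n^{-3/2}=o(\eps)$.

Since $\eps\le1/4$, we conclude that $\norm{x^*}_\infty\le20t_0$, while
$\sigma x^*_u\ge(30-o(1))\eps t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lap}]
By Lemma~\ref{lem:lapsignal}, the sign of a solver's output equals $\sigma$ except
with probability $\delta+4n^{-3}\le1.1\,\delta$. By Lemma~\ref{lem:coin}, the number
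of probes is
\[
  \Omega\big(\theta^{-2}\log\tfrac1\delta\big)
  =\Omega\big(t_0^{-2}\eps^{-2}k^2\log^2n\log\tfrac1\delta\big).
\]
The two choices of $G_2$ give the two bounds in the theorem.
\end{proof}

\section{PSD Matrices with Preprocessing}\label{sec:probe}

In this section we prove Theorem~\ref{thm:probe}. Let $a=d-2$, and scale $S$ so that
its eigenvalues lie in $[1,\kappa]$. Let $K(S)$ be the largest $\ell_1$-norm of a
row of $S^{-1}$, which is the $\ell_\infty\to\ell_\infty$ norm of $S^{-1}$. Hidden
constants may depend on $d$, $\kappa$ and $\eps$.

\begin{prop}\label{pr:K}
For every index, $O(K(S)^2)$ probes suffice. For some index,
$\Omega(K(S)^2/\log n)$ probes are necessary.
\end{prop}
\begin{proof}
Let $y$ be row $u$ of $S^{-1}$. Sample $v$ with probability $|y_v|/\norm{y}_1$. The
estimate $\norm{y}_1\sgn(y_v)b_v$ has mean $x^*_u$, and its absolute value is at
most $K(S)\norm{b}_\infty\le K(S)\sqrt d\,\kappa\norm{x^*}_\infty$. By Chebyshev's
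inequality, it suffices to average $O(K(S)^2)$ such estimates.

For the lower bound choose $u$ with $\norm{y}_1=K(S)$. Fix a constant $c$ with
$c-2>\eps(c+2)$, and let $\theta=c\sqrt{\ln n}/K(S)$. If $\theta>1/2$, the claimed
bound is a constant, and at least one probe is always needed. Otherwise let the
$b_v$ be independent signs with means $\sigma\theta\sgn(y_v)$. Then
$\sigma\E x^*_u=\norm{\E x^*}_\infty=c\sqrt{\ln n}$. The rows of $S^{-1}$ have
Euclidean norm at most $1$, so Hoeffding's inequality gives
$\norm{x^*-\E x^*}_\infty\le2\sqrt{\ln n}$ with probability at least $1-2/n$. In
this event $\sigma x^*_u>\eps\norm{x^*}_\infty$. Now apply Lemma~\ref{lem:coin}.
\end{proof}

\begin{prop}\label{pr:up}
$K(S)$ is $O(n^{\alpha/2})$ if $\alpha>0$, is $O(\log n)$ if $\alpha=0$, and is
$O(1)$ if $\alpha<0$.
\end{prop}
\begin{proof}
Let $y$ be row $u$ of $S^{-1}$. For every $j\ge0$, Chebyshev polynomials provide a
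polynomial $p$ of degree less than $j$ with $|1-tp(t)|\le2\rho^{-j}$ on
$[1,\kappa]$. Thus $\norm{S^{-1}-p(S)}\le2\rho^{-j}$. Row $u$ of $p(S)$ vanishes at
distance $j$ from $u$ in the graph of $S$. So the restriction of $y$ to the vertices
at distance $j$ has norm at most $2\rho^{-j}$. The graph has maximum degree at most
$a+1$, so there are at most $\min\{n,2a^j\}$ such vertices. Also, $y$ vanishes
outside the component of $u$. By Cauchy--Schwarz,
\[
  \norm{y}_1\le\sum_{j\ge0}2\rho^{-j}\sqrt{\min\{n,2a^j\}} .
\]
Beyond $j=\log_an$ the terms decrease geometrically. Before that point their ratio
is $\sqrt a/\rho$, which is above, at or below $1$ according to the sign of
$\alpha$. Since $\sqrt n\,\rho^{-\log_an}=n^{\alpha/2}$, the three bounds follow.
\end{proof}

\begin{prop}\label{pr:low}
For every large $n$ there is a matrix $S$ as above with
$K(S)=\Omega(n^{\alpha/2})$.
\end{prop}
\begin{proof}
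Take the deepest complete $a$-ary tree with at most $n$ vertices, and pad it with
isolated vertices. Its depth $h$ satisfies $a^h=\Theta(n)$. Its adjacency matrix $A$
has norm at most $2\sqrt a$, because the parent-to-child matrix has norm $\sqrt a$.
Let $S=\mu I-A$ with $\mu=\sqrt a(\rho+\rho^{-1})$. This matrix is positive definite
and has sparsity at most $d$. Its condition number is at most
$(\rho+\rho^{-1}+2)/(\rho+\rho^{-1}-2)=\kappa$. Rescaling it changes $K(S)$ by only a
constant factor.

The numbers $\zeta_j=a^{-j/2}(\rho^{j+1}-\rho^{-j-1})$ satisfy $\zeta_{-1}=0$ and
$\mu\zeta_j=\zeta_{j-1}+a\zeta_{j+1}$. Let $z$ equal $\zeta_j$ on the vertices of
depth $j$, and zero on the padding. Then $Sz$ vanishes except at the leaves, where
it equals $a\zeta_{h+1}=O((\rho/\sqrt a)^h)=O(n^{-\alpha/2})$. Hence the
$\ell_\infty\to\ell_\infty$ norm of $S^{-1}$ is at least
$\zeta_0/\norm{Sz}_\infty=\Omega(n^{\alpha/2})$.
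\end{proof}

Theorem~\ref{thm:probe} follows by substituting Propositions~\ref{pr:up}
and~\ref{pr:low} into Proposition~\ref{pr:K}.

\paragraph{Remark.}
The condition $\alpha>0$ is equivalent to $\mu<a+1$. So polynomially many probes
become necessary exactly when the matrix of Proposition~\ref{pr:low} stops being
diagonally dominant.

\end{document}
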